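# The complexity of hypertree widths parameterized by incidence treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern, Downey, Fellows, Gaspers and Rosamond proved that having (generalized, fractional) hypertree width at most 4 is not a finite-state property. They conjectured that computing these widths is W[1]-hard parameterized by the incidence treewidth $t$. We lower 4 to the optimal value 2 and prove the conjecture, even for graphs. We then show that the three problems have different complexities. Fractional hypertree width is NP-complete already for $t\le16$. Generalized hypertree width can be computed in time $2^{2^{O(t)}}n^{O(t)}$, and both factors are optimal under the Exponential Time Hypothesis (ETH).

## 1. Introduction

Let $H=(V,E)$ be a hypergraph without isolated vertices, and let $n=|V|+|E|$. Adjacency and connectivity refer to its primal graph, in which two vertices are adjacent if they share an edge.

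For $B\subseteq V$, let $\rho(B)$ be the least number of edges covering $B$, and let $\rho^*(B)$ be the fractional relaxation. The widths $\mathrm{ghw}(H)$ and $\mathrm{fhw}(H)$ are the minima, over tree decompositions of $H$, of the largest value of $\rho$, respectively $\rho^*$, on a bag. Hypertree width $\mathrm{hw}(H)$ is defined like $\mathrm{ghw}(H)$, but the tree is rooted and the *special condition* is imposed: a vertex that lies in the cover of a node and in a bag below that node must lie in the node's bag. Thus $\mathrm{fhw}\le\mathrm{ghw}\le\mathrm{hw}$.

Throughout, $k$ is the width threshold and $t$ is the treewidth of the incidence graph.

### Previous results

Van Bevern et al. [1, Section 5] showed, for each of the three widths, that "width at most 4" has infinite Myhill–Nerode index for boundary size at least 41. From this they conjectured W[1]-hardness in the parameter $t$. To my knowledge the conjecture has remained open. The strongest related results are the following.

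- Deciding $\mathrm{ghw}\le2$ or $\mathrm{fhw}\le2$ is NP-complete on general hypergraphs [7, 10].
- Suppose that any $c$ edges have a bounded intersection. Then both problems are polynomial for each fixed $k$, by Gottlob, Lanzinger, Pichler and Razgon [10, 11], building on [7]. This applies with $c=t+1$. The exponent depends on both $k$ and $c$, so it grows with $t$ even for $k=2$.
- Both problems are fixed-parameter tractable in the combined parameter $k$, rank and maximum degree, by Lanzinger, Razgon and Unterberger [14]. For bounded pairwise intersections, ghw has a fixed-parameter approximation [13].
- Hypertree width can be computed in time $n^{O(t)}$. Indeed, $\mathrm{hw}\le k$ is decidable in time $n^{O(k)}$ [12], while $\mathrm{hw}\le3\,\mathrm{ghw}+1$ [2] and $\mathrm{ghw}\le t+1$ [8].

### New results

**Theorem 1.** For every integer $k\ge2$ and each of hw, ghw and fhw, the property "width at most $k$" has infinite index over the small universe of [1], for every boundary size at least $k+4$. In particular, it is not definable in monadic second-order logic.

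The value 2 is optimal. Width at most 1 means that the primal graph is chordal and each of its cliques lies in an edge, which is definable.

**Theorem 2.** For each of hw, ghw and fhw, deciding "width at most $k$" parameterized by $t$ is XALP-hard under fpt-reductions, and hence W[$i$]-hard for every $i$. Under ETH it has no $f(t)n^{o(t)}$-time algorithm for any computable $f$. Both statements hold for simple graphs with $k$ an integer and $t\le2k-1$.

This proves the conjecture of [1]. It also shows that, unless FPT = W[1], the degree parameter cannot be dropped from [14] and the approximation in [13] cannot be made exact.

**Theorem 3.** Given a hypergraph with $t\le16$ and a rational $k<5$, deciding $\mathrm{fhw}\le k$ is NP-complete.

**Theorem 4.**

1. One can decide $\mathrm{ghw}\le k$ in time $2^{2^{O(t)}}n^{2k+O(1)}$.
2. If the incidence graph has no $K_{s,s}$ subgraph, one can decide $\mathrm{ghw}\le k$ in time $f(k,s)\,n^{2k+O(1)}$ for a computable $f$.
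3. For each fixed rational $k$ and fixed $t$, one can decide $\mathrm{fhw}\le k$ in time $O_{k,t}(n^{2k+O(1)})$.

The $O(1)$ terms in the exponents are absolute constants.

Part 2 covers all classes of bounded multi-intersection and removes the intersection parameters from the exponent. By Theorem 2, an exponent linear in $k$ is necessary under ETH. The double exponential in part 1 is also necessary.

**Theorem 5.** Under ETH, ghw cannot be computed in time $n^{2^{o(t)}}$. In particular, it cannot be computed in time $2^{2^{o(t)}}n^{O(t)}$.

## 2. Forcing sets into bags

We use three standard facts about tree decompositions. In the last two, $B_1,\dots,B_r$ are the bags along a path of the tree.

- **(T1)** If every two vertices of a set share a bag, the set lies in a bag.
- **(T2)** Every $B_s$ contains $B_1\cap B_r$. A connected set that meets $B_1$ and $B_r$ meets every $B_s$ and every $B_s\cap B_{s+1}$.
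- **(T3)** If $p\in B_1$ and $q\in B_r$ are adjacent, then $p$ occurs in an initial segment of the path, $q$ occurs in a final segment, and the two segments share a node.

Fix $k\ge2$. To *tie* a set $X\subseteq V$, add $\lfloor k\rfloor+1$ new vertices $w$, each with the edges $\{w,x\}$ for all $x\in X$. This adapts the common-neighbour argument for treewidth [3]. In the incidence graph, tying a pair adds parallel paths between its two vertices.

**Lemma 6.** Let $H^+$ be obtained from $H$ by tying some sets $X$, each satisfying $|X|=2$ or $\rho_H(X)\le k-1$.

(a) We have $\mathrm{fhw}(H^+)\le k$ if and only if $H$ has a tree decomposition in which every bag has $\rho_H^*\le k$ and every tied set lies in a bag. The same holds for ghw and $\rho$.

(b) If all tied sets are pairs, and they lie in bags of a hypertree decomposition of $H$ of width at most $k$, then $\mathrm{hw}(H^+)\le k$.

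*Proof.* Take a decomposition of $H^+$ of width at most $k$. Suppose that $x,x'\in X$ share no bag. Some tree edge separates their subtrees, and a bag at that edge contains all $\lfloor k\rfloor+1$ new vertices for $X$. These are pairwise nonadjacent, so the bag has $\rho^*>k$, a contradiction. By (T1), $X$ lies in a bag. Now delete the new vertices, and in every cover replace $\{w,x\}$ by an edge of $H$ containing $x$.

Conversely, for each new vertex $w$, attach a leaf bag $X\cup\{w\}$ to a bag containing $X$. It can be covered by at most $k$ edges. If $X$ is a pair, the leaf bag is exactly the union of two edges. The special condition is then preserved, because $w$ lies in no edge of $H$. ∎

## 3. Proof of Theorem 1

As in [1], we force two paths to advance together. Let $Z=\{z_0,z_1,z_2\}$, with indices modulo 3, and let $W$ be a set of $k-2$ further vertices. For $a,b\ge1$, define two boundaried hypergraphs.

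- $F_a$ has boundary $Z\cup W\cup\{x_0,x_a\}$. Its edges are the singletons of $W$ and
$$e_i=\{x_{i-1},x_i\}\cup(Z\setminus\{z_i\}),\qquad 1\le i\le a.$$
- $F'_b$ has boundary $Z\cup W\cup\{u,v\}$ and the edges
$$f_j=\{y_{j-1},y_j,z_j\},\qquad 1\le j\le b.$$
In addition, all pairs within $Z\cup W\cup\{u,y_0\}$ and all pairs within $Z\cup W\cup\{v,y_b\}$ are tied.

Gluing identifies $u$ with $x_0$ and $v$ with $x_a$. The result is $H^+$, where $H$ consists of the $e_i$, the $f_j$ and the singletons.

If $a=b$, take the path of bags $W\cup e_i\cup f_i$. Each bag is exactly a union of $k$ edges, so Lemma 6(b) gives $\mathrm{hw}(H^+)\le k$.

Conversely, suppose that $\mathrm{fhw}(H^+)\le k$. By Lemma 6(a) and (T1), $H$ has a decomposition of fractional width at most $k$ with a path from a bag containing $Z\cup W\cup\{x_0,y_0\}$ to a bag containing $Z\cup W\cup\{x_a,y_b\}$. By (T2), each bag on this path contains $Z\cup W$, an $x$-vertex and a $y$-vertex.

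A fractional cover of such a bag of weight at most $k$ must put total weight exactly 1 on the $e_i$ and exactly 1 on the $f_j$. Hence every $e_i$ of positive weight contains all $x$-vertices of the bag, and every $f_j$ of positive weight contains all its $y$-vertices. Choose an $e_i$ of positive weight. Then $z_i$ receives weight less than 1 from the $e$-edges, so some $f_j$ with $j\equiv i\pmod3$ has positive weight. Label the bag $(i,j)$.

Consecutive bags share an $x$-vertex and a $y$-vertex, so each coordinate changes by at most 1 in a step. Since $i-j$ is always divisible by 3, it is constant. The first label is $(1,1)$ and the last is $(a,b)$. Thus $a=b$.

So $F'_a$ distinguishes $F_a$ from every $F_{a'}$ with $a'\ne a$, for all three widths.

It remains to place these hypergraphs in the small universe for a boundary size $s\ge k+4$. By [1, Section 3.4], it suffices to decompose the incidence graph into bags of size at most $s$, one of which is the boundary. In either incidence graph, delete the $k+1$ vertices of $Z\cup W$ and join the other two boundary vertices. The result has treewidth at most 2. Restoring $Z\cup W$ gives bags of size at most $k+4$, one of which contains the boundary.

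Finally, pad the boundary to size $s$ with new vertices, each in its own singleton edge of $F_a$. Attach the whole boundary as a new bag, and attach bags of size two for the new singleton edges. This changes none of the three widths. Non-definability follows from [1, Section 3.4]. ∎

## 4. Proof of Theorem 2

In *Triangulating Colored Graphs* we are given a graph $G$ and a colouring $c:V(G)\to[k]$. An equivalent form of the question is whether $G$ has a *rainbow* tree decomposition, in which no bag repeats a colour. De Vlas [5] proved that this problem is XALP-complete in the parameter $k$ and has no $f(k)n^{o(k)}$-time algorithm under ETH.

Assume $k\ge2$. A yes-instance has treewidth at most $k-1$, which can be tested in fixed-parameter linear time [3]. If the test fails, replace $G$ by a single monochromatic edge. So we may assume $\mathrm{tw}(G)\le k-1$.

Take new vertex sets $Z=\{z_1,\dots,z_k\}$ and $Z'=\{z'_1,\dots,z'_k\}$. Let $H$ be the graph on $V(G)\cup Z\cup Z'$ whose only edges are $\{z_i,z_i'\}$ for $i\in[k]$ and $\{v,z_{c(v)}\}$ for $v\in V(G)$. Form $H^+$ by tying every edge of $G$, and every pair in $V(G)\cup Z$ that meets $Z$.

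Then $H^+$ is a simple graph of polynomial size. To decompose it, add $Z$ to all bags of an optimal decomposition of $G$, and attach the bag $Z\cup Z'$ and bags of size three for the ties. Hence $\mathrm{tw}(H^+)\le2k-1$. The incidence graph is a subdivision of $H^+$, so $t\le2k-1$.

**A rainbow decomposition gives $\mathrm{hw}(H^+)\le k$.** Add $Z$ to all its bags and attach a new root with bag $Z\cup Z'$. Cover each bag with one edge per colour $i$. Use $\{v,z_i\}$ if the bag contains a vertex $v$ of colour $i$, and use $\{z_i,z'_i\}$ otherwise. The only vertices that can lie in a cover but outside its bag belong to $Z'$, and these occur only at the root. So the special condition holds, and Lemma 6(b) applies.

**If $\mathrm{fhw}(H^+)\le k$, a rainbow decomposition exists.** Take the decomposition of $H$ from Lemma 6(a). Its restriction to $V(G)$ is a tree decomposition of $G$. Suppose that distinct vertices $v,v'$ of colour $i$ share a bag. By (T1), some bag contains $Z\cup\{v,v'\}$. But $(Z\setminus\{z_i\})\cup\{v,v'\}$ is an independent set of size $k+1$ in $H$, a contradiction.

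Since $\mathrm{fhw}\le\mathrm{ghw}\le\mathrm{hw}$, the reduction is correct for all three widths. ∎

## 5. Proof of Theorem 3

For membership in NP, guess a decomposition with at most $|V|$ bags and solve one linear program per bag.

For hardness, we use fractional covers to count. The starting point is an example from [7]: one edge on $\alpha$ vertices, together with a star joining them to a new vertex, has fractional cover number $2-1/\alpha$.

### Source problem

Take an instance of 3-Partition, given in unary: $3q$ integers strictly between $T/4$ and $T/2$, with sum $qT$. Append $q$ copies of $-T$, and call the resulting list $w_1,\dots,w_N$.

The instance is positive if and only if this list can be ordered so that all prefix sums lie in $[0,T]$. Indeed, a term $-T$ can be used exactly when the current sum is $T$, and it resets the sum to 0.

### Construction

Put
$$M=8T^3N^2,\qquad k=5-\frac1M-\frac1{TM}.$$
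Take vertices $p_1,\dots,p_N$, a set $Z=\{z,z^+,z^-\}$, and further disjoint sets of sizes
$$|P_0|=M-N-1,\quad |Q_0^+|=TM-T,\quad |Q_0^-|=TM,\quad |Q_j^\pm|=T^2\pm w_j\quad(j\in[N]).$$
Write
$$P=P_0\cup\{p_1,\dots,p_N\},\quad Q_j=Q_j^+\cup Q_j^-,\quad Q^\pm=\bigcup_{j=0}^NQ_j^\pm,\quad Q=Q^+\cup Q^-.$$
The edges of $H$ are:

- the two sets $P$ and $Q$;
- $\{z,v\}$ for $v\in P$, $\{z^+,v\}$ for $v\in Q^+$, and $\{z^-,v\}$ for $v\in Q^-$;
- $\{p_j,v\}$ for $j\in[N]$ and $v\in Q_j$.

Form $H^+$ by tying $P\cup Q_0$, $P_0\cup Q$, and all pairs that meet $Z$. The two large tied sets have $\rho\le2\le k-1$, so Lemma 6 applies.

The construction has polynomial size. Delete from its incidence graph the set $Z$, the two nodes $P$ and $Q$, and the ten new vertices of the two large ties. What remains is a forest, so $t\le16$.

**Lemma 7.** Let $Z\subseteq B\subseteq V(H)$. Suppose that $\alpha=|B\cap P|$ and $\beta^\pm=|B\cap Q^\pm|$ are all at least 2, and let $\beta=\max(\beta^+,\beta^-)$. Then
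$$\rho_H^*(B)=5-\frac1\alpha-\frac1\beta.$$

*Proof.* Give $P$ weight $1-1/\alpha$ and $Q$ weight $1-1/\beta$. Give each edge $\{z,v\}$ with $v\in B\cap P$ weight $1/\alpha$. Give each edge $\{z^\pm,v\}$ with $v\in B\cap Q^\pm$ weight $1/\beta^\pm$. This covers $B$ with the stated total weight.

For the lower bound, assume by symmetry that $\beta=\beta^+$. Give each vertex of $B\cap P$ weight $1/\alpha$ and each vertex of $B\cap Q^+$ weight $1/\beta$. Give $z$, $z^+$ and $z^-$ the weights $1-1/\alpha$, $1-1/\beta$ and $1$. All other vertices get weight 0. Every edge of $H$ contains total weight at most 1, so this is a feasible dual solution of the same value. ∎

For an ordering $\pi$ of $[N]$ and $i\in[N]$, let $\sigma_i=\sum_{j\le i}w_{\pi(j)}$ and
$$D_i=Z\cup P_0\cup Q_0\cup\{p_{\pi(j)}:j\ge i\}\cup\bigcup_{1\le j\le i}Q_{\pi(j)}.$$

**Lemma 8.** We have $\rho_H^*(D_i)\le k$ if and only if $0\le\sigma_i\le T$.

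*Proof.* Let $\delta=\max(\sigma_i-T,-\sigma_i)$, an integer, and let $y=T^2i+\delta$. For $D_i$ we have $\alpha=M-i$ and $\beta=TM+y$. Lemma 7 gives
$$(TM)^2\bigl(k-\rho_H^*(D_i)\bigr)=-\delta+\frac{T^2i^2}{M-i}+\frac{y^2}{TM+y}.$$
This is nonnegative if $\delta\le0$. If $\delta=1$, then $y\le2T^2N$ and $M-i\ge M/2$, so the right side is at most $-1+\frac1{4T}+\frac12<0$. The formula in Lemma 7 increases with $\beta$, so the expression is also negative for every $\delta>1$. ∎

### Correctness

Suppose that $\pi$ has all prefix sums in $[0,T]$. Then $D_1,\dots,D_N$ is a path decomposition of $H$ in which every tied set lies in a bag. Lemmas 8 and 6 give $\mathrm{fhw}(H^+)\le k$.

Conversely, suppose that $\mathrm{fhw}(H^+)\le k$. By Lemma 6 and (T1), $H$ has a decomposition of fractional width at most $k$ with a path from a bag containing $Z\cup P\cup Q_0$ to a bag containing $Z\cup P_0\cup Q$. Let $\pi$ order the indices $j$ by the last bag on this path that contains $p_j$, breaking ties arbitrarily. By (T2) and (T3), the last bag containing $p_{\pi(i)}$ contains all of $D_i$. By Lemma 8, all prefix sums lie in $[0,T]$. ∎

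## 6. Proof of Theorem 4

We define a closure operator that does not increase width, and adapt the theory of potential maximal cliques [4] to its closed sets. The main point is that each cover then accounts for only a bounded number of candidate bags.

Let $G$ be the primal graph. For a vertex set $C$, let $N(C)$ be its set of neighbours outside $C$.

### 6.1 Flats and ladders

Fix an integer $h\ge1$. An *$h$-union* is a union of at most $h$ edges. A *flat* is an intersection of one or more $h$-unions. For a subset $X$ of an edge, let $\mathrm{cl}(X)$ be the smallest flat containing $X$.

A *ladder* is a sequence of pairs $(v_i,\lambda_i)$ in which $\lambda_i$ is a set of at most $h$ edges that covers $v_1,\dots,v_{i-1}$ but not $v_i$. The $v_i$ are necessarily distinct. These are the semi-ladders of [6]. Let $\ell$ be the maximum length of a ladder.

**Lemma 9.** If the incidence graph is $d$-degenerate, then $\ell\le4dh\binom{4d+h}{h}$. If it has no $K_{s,s}$ subgraph, then $\ell$ is less than the $h$-colour Ramsey number of $K_{2s}$.

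*Proof.* Take a ladder of length $\ell$. Call an edge *heavy* if it contains at least $2d$ of the $v_i$. Suppose there are $g$ heavy edges, having $I$ incidences with the $v_i$. Degeneracy gives $2dg\le I\le d(g+\ell)$, so $g\le\ell$ and $I\le2d\ell$. Hence, for at least $\ell/2$ indices $i$, the set $E_i$ of heavy edges containing $v_i$ has size at most $4d$.

Among these indices, repeatedly select the largest remaining $i$, and discard every $j<i$ for which $v_j$ lies in a non-heavy edge of $\lambda_i$. Each step uses up at most $2dh$ indices, so at least $\ell/(4dh)$ indices are selected.

The selected indices satisfy $E_i\cap\lambda_i=\emptyset$, and $E_j\cap\lambda_i\ne\emptyset$ for $j<i$. The skew Bollobás theorem [9] says that such a sequence of pairs, of sizes at most $4d$ and $h$, has at most $\binom{4d+h}{h}$ terms. This proves the first claim.

For the second claim, number the edges of each $\lambda_i$. Colour each pair $j<i$ by the number of an edge of $\lambda_i$ containing $v_j$. In a monochromatic set of $2s$ indices, each of the last $s$ indices supplies an edge containing all earlier vertices of the set but not its own vertex. These $s$ edges are distinct and form a $K_{s,s}$ with the first $s$ vertices. ∎

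**Lemma 10.** A chain of flats has at most $\ell$ strict inclusions. Moreover, $\mathrm{cl}(X)$ can be computed in time $2^{O(\ell)}n^{O(1)}$.

*Proof.* Given flats $X_0\subsetneq X_1\subsetneq\cdots$, choose $v_i\in X_i\setminus X_{i-1}$ and an $h$-union containing $X_{i-1}$ but not $v_i$. This gives a ladder.

A vertex $v$ lies outside $\mathrm{cl}(X)$ exactly when $X$ can be covered by at most $h$ edges avoiding $v$. We test this by progressive exploration [6]. Start with $Y=\emptyset$, and look for such a cover of $Y$ by dynamic programming over subsets of $Y$. Stop if there is none, or if the cover found covers $X$. Otherwise add an uncovered vertex of $X$ to $Y$ and repeat. The added vertices and the covers form a ladder, so $|Y|\le\ell$ throughout. ∎

Call $S\subseteq V$ *saturated* if $S\cap e$ is a flat for every edge $e$. The set $V$ and all $h$-unions are saturated, and intersections of saturated sets are saturated. So each set $X$ has a least saturated superset $\langle X\rangle$. It can be computed by repeatedly adding $\mathrm{cl}(X\cap e)$ to $X$. We also need the following fact.

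**(S)** If $S$ is saturated and $C$ is a union of components of $G-S$, then $S\cup C$ is saturated.

Indeed, $e\setminus S$ is a clique, so $(S\cup C)\cap e$ is either $e$ or $S\cap e$.

### 6.2 A normal form

Fix a family of *cheap* vertex sets that is closed under taking subsets. Assume the following.

- **(H1)** Every cheap set lies in a cheap flat.
- **(H2)** We have a list $\Lambda$ of sets of at most $h$ edges such that every cheap set is covered by a member of $\Lambda$. For sets covered by a member of $\Lambda$, cheapness can be tested in polynomial time.

A tree decomposition is *cheap* if all its bags are cheap.

**Lemma 11.** If a cheap tree decomposition exists, then there is one in which every bag $B$ is saturated and satisfies:

(a) for each saturated $S\subsetneq B$, the set $B\setminus S$ lies in one component of $G-S$;

(b) for each component $C$ of $G-B$, we have $\langle N(C)\rangle\subsetneq B$.

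*Proof.* We first obtain saturated bags, using bag-maximality as in [7]. On a fixed tree, choose a cheap decomposition with maximum total bag size. Let $X=B_u\cap e$ for a node $u$ and an edge $e$. Every bag on the path from $u$ to a bag containing $e$ contains $X$. By (H1), these bags remain cheap when $\mathrm{cl}(X)$ is added to them. Since $\mathrm{cl}(X)\subseteq e$, the result is still a tree decomposition. Maximality gives $X=\mathrm{cl}(X)$.

Among all cheap decompositions with saturated bags, now minimize the number of vertex pairs that share a bag. Subject to that, minimize the number of nodes.

Suppose (a) fails at a node $u$. Then there are a component $C$ of $G-S$ and vertices $x\in B_u\cap C$ and $y\in B_u\setminus(S\cup C)$. Take two copies of the tree, with bags $B_w\cap(S\cup C)$ in the first and $B_w\setminus C$ in the second. Join the two copies of $u$.

Every edge lies in $S\cup C$ or in $V\setminus C$. Only vertices of $S$ occur in both copies, and they occur at both copies of $u$. So this is a tree decomposition. Its bags are cheap, and they are saturated by (S). No new pair shares a bag, and $x,y$ no longer share one. This contradicts minimality.

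For (b), let $C$ be a component of $G-B_u$. The bags meeting $C$ form a subtree that avoids $u$. Let $w$ be the neighbour of $u$ towards this subtree. Then $N(C)\subseteq B_u\cap B_w$, so $\langle N(C)\rangle\subseteq B_u\cap B_w$. If $\langle N(C)\rangle=B_u$, we could contract $u$ into $w$, again contradicting minimality. ∎

### 6.3 Listing the bags

Fix $\lambda\in\Lambda$ and let $U=\bigcup\lambda$. For every labelling of $\lambda$ by $\{0,\dots,h\}$, let $A_i$ be the union of the edges with label $i$, and run the following branching procedure.

1. Set $S=\langle A_0\rangle$.
2. If $G-S$ has no path between $A_i$ and $A_j$ for any $1\le i<j\le h$, output $S$ and stop. A single vertex counts as a path.
3. Otherwise take a shortest such path over all pairs $i<j$. Branch over its at most two ends $v$, replace $S$ by $\langle S\cup\{v\}\rangle$, and return to step 2.

Let $\mathcal S_\lambda$ be the set of all outputs.

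Since $U$ is saturated, $S\subseteq U$ throughout. Each branching step enlarges the flat $S\cap e$ for some $e\in\lambda$. By Lemma 10 the depth is at most $h\ell$, so
$$|\mathcal S_\lambda|\le(h+1)^h\,2^{h\ell}.$$

The path in step 3 has no interior vertex in $U$. Such a vertex would lie in some $A_p$ with $p\ge1$. Since $p$ differs from at least one of $i$ and $j$, there would be a shorter eligible path.

**Lemma 12.** For each saturated $X\subseteq U$, there is $S\in\mathcal S_\lambda$ with $S\subseteq X$ such that:

(i) distinct components of $G-X$ that meet $U$ lie in distinct components of $G-S$;

(ii) every vertex of $X\setminus S$ has a neighbour in a component of $G-X$ that meets $U$.

*Proof.* Each edge meets at most one component of $G-X$. So at most $h$ components meet $U$; call them $C_1,C_2,\dots$. Label an edge of $\lambda$ by $i$ if it meets $C_i$, and by 0 if it lies in $X$. Then $\langle A_0\rangle\subseteq X$, and $A_i\setminus X\subseteq C_i$ for each positive label $i$ in use.

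In step 3, the interior of the path avoids $U\supseteq X$. One of its ends must lie in $X$, since otherwise the path would join $C_i$ to $C_j$ in $G-X$. Always choose such an end. Since $X$ is saturated, this branch outputs a set $S\subseteq X$.

Each $C_i$ meets $A_i$, so the stopping rule gives (i). A vertex of $X\setminus S$ lies outside $A_0$, so it lies in an edge with some label $i\ge1$. That edge meets $C_i$, which gives (ii). ∎

**Lemma 13.** If a saturated set $B\subseteq U$ satisfies (a) and (b) of Lemma 11, then $B$ is the union of two members of $\mathcal S_\lambda$.

*Proof.* Apply Lemma 12 to $B$ and obtain $S\subseteq B$. If $S=B$, we are done.

Otherwise, by (a), $B\setminus S$ lies in one component of $G-S$. By (ii), each of its vertices has a neighbour in a component of $G-B$ that meets $U$. By (i), this is the same component $C$ for all of them. Put $R=\langle N(C)\rangle$. Then $R\subsetneq B$ by (b), and $B=S\cup R$. It remains to show that $R\in\mathcal S_\lambda$.

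The set $C$ is a component of $G-R$. By (a), $B\setminus R$ lies in one component $D$ of $G-R$. Since $D$ meets $B$, it differs from $C$ and it meets $U$.

Let $R'=\langle N(D)\rangle\subseteq R$. Then $D$ is also a component of $G-R'$. It meets $B$, so (a) gives $B\setminus R'\subseteq D$. As $R\cap D=\emptyset$, we conclude that $R'=R$.

Now apply Lemma 12 to $R$. This gives $S'\in\mathcal S_\lambda$ with $S'\subseteq R$ such that $C$ and $D$ lie in distinct components $C'$ and $D'$ of $G-S'$. The set $S'\cup C'$ contains $N(C)$ and is saturated by (S). So it contains $\langle N(C)\rangle=R$. Likewise, $S'\cup D'$ contains $\langle N(D)\rangle=R$. Hence
$$R\subseteq(S'\cup C')\cap(S'\cup D')=S',$$
and $R=S'$. ∎

### 6.4 Finding a decomposition

**Proposition 14.** Under (H1) and (H2), one can decide whether a cheap tree decomposition exists in time $2^{O(h\ell+h\log h)}\,|\Lambda|^2\,n^{O(1)}$.

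*Proof.* Compute the family $\mathcal B$ of all cheap sets $S\cup S'$ with $S,S'\in\mathcal S_\lambda$ for some $\lambda\in\Lambda$. A *piece* is a component of $G-B$ for some $B\in\mathcal B$.

Call a piece $C$ *good* if there is $B\in\mathcal B$ such that $N(C)\subseteq B$, $B\cap C\ne\emptyset$, and all components of $G[C\setminus B]$ are good. These components are also components of $G-B$, so they are smaller pieces. Thus all good pieces can be found in time $|\mathcal B|^2n^{O(1)}$. Accept if, for some $B\in\mathcal B$, all components of $G-B$ are good.

For soundness, we show by induction that for a good piece $C$, the graph $G[C\cup N(C)]$ has a cheap decomposition whose root bag contains $N(C)$. Use $B\cap(C\cup N(C))$ as the root bag, and attach the decompositions for the components of $G[C\setminus B]$. On acceptance, the same construction with root bag $B$ decomposes $G$. By (T1), it also decomposes $H$.

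For completeness, take the decomposition from Lemma 11. By (H2) and Lemma 13, all its bags belong to $\mathcal B$. We show by induction on $|C|$ that every component $C$ of any $G-B_u$ is good. Let $w$ be the node nearest to $u$ in the subtree of bags meeting $C$. Each vertex of $N(C)$ occurs at $u$ and in this subtree, so it occurs at $w$. The components of $G[C\setminus B_w]$ are smaller components of $G-B_w$, so they are good by induction. Thus $B_w$ witnesses that $C$ is good. ∎

### 6.5 The three parts of Theorem 4

**Parts 1 and 2.** Call $B$ cheap if $\rho(B)\le k$. Take $h=k$, and let $\Lambda$ consist of all sets of at most $k$ edges. Then (H1) and (H2) are immediate, and $|\Lambda|\le n^k$. Part 2 follows from Proposition 14 and Lemma 9.

For part 1, try the thresholds $1,\dots,k$ in order and stop at the first success. Since $\mathrm{ghw}\le t+1$ [8], only values $h\le t+1$ occur. The incidence graph is $t$-degenerate, so Lemma 9 gives $\ell\le2^{O(t)}$.

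**Part 3.** Assume $k\ge1$, and call $B$ cheap if $\rho^*(B)\le k$. Any $t+1$ edges share at most $t$ vertices. The main theorem of [11] therefore gives a constant $h_0(k,t)$ such that every cheap set has a fractional cover of weight at most $k$ supported on at most $h_0(k,t)$ edges. Put $h=\max(h_0(k,t),\lfloor k\rfloor(t+1))$.

For (H1), take such a cover, and let $\Phi$ be the set of all vertices that receive weight at least 1. This set is cheap and lies in the union of the support. For each $v\notin\Phi$, the support edges avoiding $v$ cover $\Phi$, because a vertex in none of them receives no more weight than $v$. Hence $\Phi$ is a flat.

For (H2), use [3] to compute a chordal supergraph of the incidence graph, with an ordering in which the later neighbours of each node form a clique of size at most $t$. For $v\in V$, let $\lambda(v)$ consist of:

- one edge containing $v$;
- every later neighbour of $v$ that is an edge of $H$;
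- for each later neighbour of $v$ that is a vertex of $H$, one edge containing it.

Then $|\lambda(v)|\le t+1$. Moreover, $\lambda(v)$ covers every later vertex $u$ that shares an edge $e$ with $v$. Indeed, if $e$ is later than $v$, then $e\in\lambda(v)$. Otherwise $u$ and $v$ are both later neighbours of $e$, so $u$ is a later neighbour of $v$.

Given a cheap set, repeatedly choose its earliest uncovered vertex $v$ and add $\lambda(v)$ to the cover. The chosen vertices are pairwise nonadjacent in $G$, so there are at most $\lfloor k\rfloor$ of them. We may therefore let $\Lambda$ consist of all unions of at most $\lfloor k\rfloor$ sets $\lambda(v)$. Again $|\Lambda|\le n^k$, and Proposition 14 and Lemma 9 apply. ∎

## 7. Proof of Theorem 5

We reduce 3-SAT with $N$ variables to instances of size $N^{O(1)}$ with $t=O(\log N)$. An $n^{2^{o(t)}}$-time algorithm would then solve 3-SAT in time $2^{N^{o(1)}}$, contradicting ETH.

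Checking a repeated list of clauses along a path of bags is an idea from [7, 10]. We add a binary addressing scheme that makes the incidence treewidth logarithmic.

### Construction

Put $b=\lceil\log_2N\rceil+1$ and $k=2b+1$. The literals are vertices. Let $P$ be the set of positive literals and $Q$ the set of negative literals. Give the members of $P$ distinct binary codes on the positions $1,\dots,b$, and the members of $Q$ distinct binary codes on the positions $b+1,\dots,2b$. Every code starts with 1. Let $w(l)\in\{0,1\}^{2b}$ be the code of the literal $l$, with zeros in the other half.

Let $Z=\{y_i,z_{i,0},z_{i,1}:i\in[2b]\}$. For $i\in[2b]$ and $\beta\in\{0,1\}$, add the edge
$$g_{i,\beta}=\{y_i,z_{i,\beta}\}\cup\{l:\text{the code of }l\text{ uses position }i\text{ and has bit }1-\beta\text{ there}\}.$$
For $w\in\{0,1\}^{2b}$, put $Z_w=\{z_{i,1-w_i}:i\in[2b]\}$. The $2b$ edges $g_{i,w_i}$ cover $Z\setminus Z_w$. If $w=\mathbf0$, they cover all literals. If $w=w(l)$, they cover all literals except $l$.

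Let $K_1,\dots,K_M$ be the list of clauses, repeated in $2N+1$ rounds. Add *clock vertices* $c_0,\dots,c_M$ and the *clock edges*
$$\{c_0\}\cup Z_{\mathbf0},\qquad\{c_M\}\cup Z_{\mathbf0},\qquad\{c_{j-1},c_j\}\cup Z_{w(l)}\quad(j\in[M],\ l\in K_j).$$
Also add the edge $\{x,\neg x\}$ for each variable $x$. This defines $H$.

Put $L=Z\cup P\cup\{c_0\}$ and $R=Z\cup Q\cup\{c_M\}$. Form $H^+$ by tying all pairs in $L$ that are not contained in $P$, and all pairs in $R$ that are not contained in $Q$.

Delete $Z$, $c_0$, $c_M$ and all $g_{i,\beta}$ from the incidence graph of $H^+$. What remains consists of trees and a chain of parallel paths, so it has treewidth at most 2. Thus $t\le10b+4$.

### A satisfying assignment gives $\mathrm{ghw}(H^+)\le k$

Let $F$ be the set of false literals. Take the path of bags
$$L\cup F,\qquad Z\cup F\cup\{c_{j-1},c_j\}\quad(j=1,\dots,M),\qquad R\cup F.$$
Each edge $\{x,\neg x\}$ lies in an end bag, as does each $g_{i,\beta}$ and each tied pair. Each clock edge lies in a bag, and the occurrences of every vertex are consecutive. So this is a decomposition of $H$.

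Cover each bag by a clock edge with some word $w$, together with the edges $g_{i,w_i}$. Use $w=\mathbf0$ for the end bags. For the $j$-th middle bag, use $w=w(l)$ for a true literal $l\in K_j$. Lemma 6 now applies.

### If $\mathrm{ghw}(H^+)\le k$, the formula is satisfiable

Take the decomposition of $H$ from Lemma 6. Since $P\subseteq g_{1,0}$ and $Q\subseteq g_{b+1,0}$, (T1) gives a path of bags $B_1,\dots,B_r$ with $L\subseteq B_1$ and $R\subseteq B_r$. By (T2), every $B_s$ contains $Z$ and a clock vertex.

That clock vertex and $y_1,\dots,y_{2b}$ are pairwise nonadjacent in $H$. So a cover of $B_s$ by $k$ edges consists of exactly one clock edge, with some word $w$, and one edge $g_{i,\beta}$ for each $i$. Covering $z_{i,w_i}$ forces $\beta=w_i$.

For $j\in[M]$, let $s(j)$ be the first index whose bag contains a clock vertex with index at least $j$. This bag also contains a clock vertex with index less than $j$. If $s(j)=1$, that vertex is $c_0$; otherwise apply (T2) to this bag and its predecessor. Both clock vertices lie in the single clock edge of the cover. That edge is therefore $\{c_{j-1},c_j\}\cup Z_{w(l)}$ for some $l\in K_j$. Hence $B_{s(j)}$ omits the literal $l$.

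The function $s$ is nondecreasing. By (T3), each literal enters or leaves the bags at most once along the path. So the set $B_{s(j)}\cap(P\cup Q)$ changes at most $2N$ times as $j$ increases, and it equals a fixed set $F$ throughout some round.

The set $F$ omits a literal of every clause. By (T3), it contains $x$ or $\neg x$ for every variable $x$. Thus all literals outside $F$ can be made true simultaneously, and this satisfies the formula. ∎
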